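\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\proof}{{\noindent\bf Proof. }}
\newcommand{\qed}{{$\diamond$ \bigskip}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\w}{\mathbf{w}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{\bf Stacked words,\\
Kronecker squares of spin characters,\\
and the tensor square conjecture\\ for the alternating groups}
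\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a method for finding outer products inside Kronecker squares of characters of the symmetric groups and their double covers. For spin characters labelled by partitions whose parts differ by at least~3, it removes the cancellation from Bessenrodt's character value criterion. We use the method to prove, in all degrees, her two conjectures on squares of spin characters of the double covers of the symmetric and alternating groups. Building on the recent proof of Saxl's conjecture, we also obtain its spin variant, and we prove the conjecture of Heide, Saxl, Tiep and Zalesski that every simple alternating group has an irreducible character whose square contains all irreducible characters.
\end{abstract}

\section{Introduction}

No general rule is known for deciding which constituents occur in a Kronecker product of characters of the symmetric group $S_n$. A good test for any method is whether it can produce a square in which nothing is missing. Heide, Saxl, Tiep and Zalesski showed that the Steinberg character has such a square for most simple groups of Lie type, and they proposed the following \cite[Remark 1.3(3)]{HSTZ}.
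\smallskip

{\bf The HSTZ Conjecture } For $n\ge5$, the alternating group $A_n$ has an irreducible character whose square contains all irreducible characters of $A_n$.
\medskip

For $S_n$, Saxl's candidate was the character $[\rho_k]$ labelled by the staircase $\rho_k=(k,k-1,\ldots,1)$. Families of constituents of $[\rho_k]^2$ were found by Pak, Panova and Vallejo \cite{PPV}, Ikenmeyer \cite{I}, Luo and Sellke \cite{LS} and others. Bessenrodt \cite{Bes} approached the problem through the double cover $\tilde S_n$. Her main theorem says that $[\mu]$ occurs in the spin product $\gen\la_{(\pm)}\hat{\gen\la}$ whenever $[\mu](\la)\neq0$, with multiplicity at least $|[\mu](\la)|$.

In 2026, OpenAI proved Saxl's conjecture \cite{O1} (see also Slonim's account \cite{Sl}) and found a square containing all irreducible characters of $S_n$ for every $n\ne2,4,9$ \cite{O2}. The characters involved necessarily split on $A_n$, so this leaves the HSTZ Conjecture open; see \cite[Section 9.2]{Sl}. Nor do these papers treat the double covers, for which Bessenrodt had posed one question and two conjectures \cite[Section 5]{Bes}.
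\smallskip

{\bf The Spin Conjectures }
\begin{enumerate}
\item[(1)] For $k\ge2$ and $\tau_k=(2k-1,\ldots,3,1)$, the square $\gen{\tau_k}^2$ contains all irreducible characters of $S_{k^2}$.
\item[(2)] For $n\geq4$, $n\ne5$, some self-associate irreducible spin character of $\tilde S_n$ has a square containing all irreducible characters of $S_n$.
\item[(3)] For $n\ge5$, some irreducible spin character of $\tilde A_n$ has a square containing all irreducible characters of $A_n$.
\end{enumerate}

We prove all four statements, without machine computation. Statement (1) is a short consequence of \cite{O1}, and our proof of the HSTZ Conjecture also takes the main theorem of \cite{O1} as an input. The proofs of (2) and (3) do not depend on it.

Two ideas are borrowed from \cite{O1}, which in turn builds on the triangular tensors of \cite{I}. One is to obtain an induced module by projecting onto pairs of words with matching letter patterns. The other is to evaluate a path of alternating pairs as a product of $2\times2$ matrices. We replace the polytabloids used there by highest weight vectors whose supports are bounded by two words, one read forwards and one backwards. This also makes sense for spin characters, via Sergeev duality.

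Section~2 fixes notation and states the results we quote. In Section~3 we show how pairs of words may be stacked, and we sharpen Bessenrodt's criterion for partitions with well separated parts (Theorem~\ref{hooks}). Section~4 provides the two-row pieces to be stacked. The Spin Conjectures are proved in Section~5 (Theorems~\ref{spinSaxl} and~\ref{spinfull}, Corollary~\ref{spinconj}), and the HSTZ Conjecture in Section~6 (Theorem~\ref{alt}).

\section{Preliminaries}

Our notation follows \cite{Bes}; for background see \cite{JK,HH}. The sets of all partitions of $n$, of those into odd parts and of those into distinct parts (strict partitions) are $P(n)$, $O(n)$ and $D(n)$. A strict partition $\la$ with $l(\la)$ parts lies in $D^+(n)$ or $D^-(n)$ according as $n-l(\la)$ is even or odd. We write $\mu'$ for the transpose of $\mu$, $h(\mu)$ for the partition formed by its principal hook lengths, $\unlhd$ for the dominance order, and $\circ$ for the outer product. A character or module of $S_n$ is {\em full} if it contains every $[\mu]$, $\mu\in P(n)$.

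Let $n\geq 4$. Each $\la\in D^+(n)$ labels a self-associate spin character $\gen\la=\hat{\gen\la}$ of $\tilde S_n$. Each $\la\in D^-(n)$ labels two associates $\gen\la_\pm$, whose sum is $\hat{\gen\la}$ and whose common restriction to $\tilde A_n$ is irreducible. We put
$$\Sigma_\la=\gen\la_{(\pm)}\cdot\hat{\gen\la}\:.$$
This character of $S_n$ does not depend on the choice of associate. It vanishes outside the classes of type $O(n)$, its values are nonnegative, and it contains $[n]$ once. Its degree is $2^{n-l(\la)}g_\la^2$, where
$$g_\la=\frac{n!}{\prod_i\la_i!}\prod_{i<j}\frac{\la_i-\la_j}{\la_i+\la_j}$$
is the number of standard shifted tableaux of shape $\la$.

Let $\eta_n=\sum_j[n-j,1^j]$; then $\Sigma_{(n)}=\eta_n$ \cite[Section 3]{Bes}. The exterior algebra $\Lambda=\bigoplus_b\Lambda^b$ of the natural permutation module has character $2\eta_n=\sum_b[n-b]\circ[1^b]$. Thus, for any $S_n$-module $W$,
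\begin{equation}\label{ext}
\text{each }[\alpha]\times[\beta]\text{ in }W\!\downarrow_{S_{n-b}\times S_b}\text{ contributes }[\alpha]\circ[\beta']\text{ to }\Lambda^b\otimes W.
\end{equation}
We will use the hook Schur function $s_\mu(x|y)=\sum_{\alpha,\beta}c^\mu_{\alpha\beta'}s_\alpha(x)s_\beta(y)$ of \cite{BR}. In $4+4$ variables it is nonzero exactly when $\mu_5\le4$. For $\mu\ne\emptyset$ it vanishes at $y=-x$.

For the next statement, index tensor positions by the nodes of $\rho_k$. Let $v_R$ be the tensor product over the rows of $e_1\wedge\dots\wedge e_q$, where $q$ is the length of the row, and define $v_C$ in the same way from the columns.

\begin{theorem}{\rm \cite[Theorem 3.1]{O1}, \cite[Lemma 1.2]{Sl}}\label{cyclic}
For $k\geq1$, the module generated by $v_R\otimes v_C$ is full. In particular, $[\rho_k]^2$ is full.
\end{theorem}

Let $r_j(\mu)=\mu_1+\dots+\mu_j$, and let $o_j(\mu)$ be the number of nodes of $\mu$ lying neither in the first $j$ rows nor in the first $j$ columns.

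\begin{lm}\label{nodes}
Let $\mu\in P(n)$ and $o=o_j(\mu)$. If $o=0$, then $r_j(\mu)+r_j(\mu')\ge n$. If $o>0$, then $n\ge(j+\sqrt o)^2$ and $r_j(\mu)+r_j(\mu')\ge2j\sqrt n$.
\end{lm}

\proof
The first claim is clear. If the $o>0$ nodes occupy $a$ rows and $b$ columns, then $ab\ge o$, and $n\ge j^2+j(a+b)+o\ge(j+\sqrt o)^2$. Hence $r_j(\mu)+r_j(\mu')=n-o+j^2\ge2j\sqrt n$.
\qed

\section{Highest weight vectors and hooks}

We treat two settings side by side. In the {\em ordinary setting} we put $\delta=0$ and $\cA_n=\C$. In the {\em spin setting} we put $\delta=1$, and $\cA_n$ is the Clifford algebra $\cC_n$, with anticommuting generators $c_1,\ldots,c_n$ of square~1. The group $S_n$ permutes these generators, so that $\cC_n\cong\Lambda$ as an $S_n$-module.

Let $S_n$ act diagonally on $\cT_n=\cA_n\otimes(\C^l)^{\otimes n}$. We write its elements as $u=\sum_y u_y\otimes y$, where $y$ runs over the words of length $n$ in the letters $1,\ldots,l$, and we say that $y$ {\em occurs} in $u$ if $u_y\ne0$. With $e_{ij}^{(p)}$ the matrix unit acting in position $p$, put
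$$E_{ij}=\sum_p1\otimes e_{ij}^{(p)},\qquad \bar E_{ij}=\sum_pc_p\otimes e_{ij}^{(p)}\:.$$
The second operator is present only in the spin setting, and $c_p$ multiplies from the left. We obtain an action of $\mathfrak{gl}(l)$, resp.\ of the queer Lie superalgebra $\mathfrak q(l)$, which commutes with $S_n$. The operators with $i<j$ are the {\em raising operators}. For a partition $\la$ with $l$ parts, strict in the spin setting, let $H_\la$ be the space of vectors of weight $\la$ killed by all raising operators.

We use the dualities of Schur--Weyl and of Sergeev in the following form (\cite{Ser,Y}, \cite[Chapter 3]{CW}). The module $\cT_n$ is semisimple. Its simple summands are highest weight modules. The highest weights $\gamma$ are partitions, resp.\ strict partitions, and the characters are the Schur functions $s_\gamma$, resp.\ multiples of the Schur $P$-functions $P_\gamma$. In the ordinary setting $H_\la$ affords $[\la]$. In the spin setting, with $s_i=(i,i+1)$, the operators
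$$\hat s_i:\ u\mapsto s_i(u)\,(c_i-c_{i+1})/\sqrt2$$
define an action of $\tilde S_n$ on $H_\la$ whose character is a multiple of $\hat{\gen\la}$.

A word is {\em admissible} if the content of each initial segment is a partition, resp.\ a strict partition. For words of equal content we write $y\preceq w$ if, for all $p$ and $i$, the first $p$ letters of $y$ include at most as many letters $\le i$ as the first $p$ letters of $w$. For admissible $w$ of content $\la$, let $H[w]$ be the space of those $u\in H_\la$ in which only words $y\preceq w$ occur.

\begin{lm}\label{triang}
The coefficients $u_y\in\cA_n$ at the admissible words $y\preceq w$ may be prescribed arbitrarily, and they determine $u\in H[w]$.
\end{lm}

\proof
We define submodules $M_w$ for all admissible words, starting from $\C$ for the empty word. If $w$ has content $\gamma$ and $wi$ is admissible, let $M_{wi}$ be the sum of the simple submodules of $M_w\otimes\cT_1$ with highest weight $\gamma+\varepsilon_i$. By the Pieri rule, $\cT_n=\bigoplus_wM_w$, and $M_w$ has character $s_\gamma$, resp.\ $2^{|\gamma|}P_\gamma$. So the highest weight space $H_w$ of $M_w$ has dimension $\dim\cA_n$, and $H_\la$ is the direct sum of the $H_w$ with $w$ of content~$\la$. All weights of $M_w$ are dominated by $\gamma$. Applying this to the initial segments of $w$, we see that only words $y\preceq w$ occur in the elements of $H_w$.

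Next we show by induction that $u\mapsto u_w$ is injective on $H_w$. Write $0\ne u\in H_{wi}$ as $\sum_jm_j\otimes e_j$ with $m_j\in M_w\otimes\cA_1$, and take $j$ maximal with $m_j\ne0$. Then $m_j$ is killed by the raising operators of $M_w$, so it has weight $\gamma$. Hence $j=i$ and $0\neq m_i\in H_w\otimes\cA_1$, which gives $u_{wi}\ne0$. By dimensions, $u\mapsto u_w$ maps $H_w$ bijectively onto $\cA_n$. Triangularity now yields $H[w]=\bigoplus_{y\preceq w}H_y$ and the claim.
\qed

Let $\dagger$ be the linear anti-automorphism of $\cA_n$ fixing the generators. Put
$$u\star\tilde u=\sum_{y,\tilde y}u_y(\tilde u_{\tilde y})^\dagger\otimes y\otimes\tilde y\:,$$
and let $K_\la$ be the $S_n$-module spanned by these products for $u,\tilde u\in H_\la$. In the ordinary setting it affords $[\la]^2$.

\begin{lm}\label{square}
In the spin setting, for $n\ge4$, the module $K_\la$ affords $2^{l(\la)}\Sigma_\la$.
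\end{lm}

\proof
The surjection $\star:H_\la\otimes H_\la\to K_\la$ intertwines $\hat s_i\otimes\hat s_i$ with $s_i$. As $\cC_n$ is semisimple, $H_\la$ is a direct summand of the right $\cC_n$-module $\cT_n$. Hence the kernel of $\star$ is the sum of the images of the maps $J_p-1$, where $J_p(u\otimes\tilde u)=uc_p\otimes\tilde uc_p$. Right multiplication by $c_p$ anticommutes with each $\hat s_i$. So the $J_p$ are commuting involutions that commute with the group, and $K_\la$ is isomorphic to their common fixed space.

Let $\Pi$ be the parity automorphism of $\cC_n$. The map $u\otimes\tilde u\mapsto\Pi(u)c_q\otimes\tilde u$ commutes with the group and with $J_p$ for $p\ne q$, and it anticommutes with $J_q$. Thus all $2^n$ joint eigenspaces are isomorphic, and $K_\la$ affords a multiple of $\Sigma_\la$. Since $\dim H_\la=2^ng_\la$, we have $\dim K_\la=2^ng_\la^2$, which determines the multiple.
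\qed

Let $\omega\in S_n$ be the reversal $p\mapsto n+1-p$.

\begin{df}
{\rm A {\em pair} $\w=(w,\tilde w)$ of shape $\la\in P(n)$ consists of two admissible words of content $\la$. Its module $K(\w)\subseteq K_\la$ is generated by all $u\star\omega\tilde u$ with $u\in H[w]$ and $\tilde u\in H[\tilde w]$. The pair is {\em full} if $K(\w)$ is full.

The pair has {\em width} $s$ if, for $1\le p\le n$, the first $p$ letters of $w$ and the first $n+1-p$ letters of $\tilde w$ together include at most $s$ letters~1.

It has {\em depth} $d$ if, for $0<j<d$, the letter $l(\la)$ appears for the $j$th time in $w$ at a position $p_j$, and it appears at least $d-j$ times among the first $n-p_j$ letters of $\tilde w$.}
\end{df}

Every pair has width $n+1$. The pair of shape $(r)$ has depth $r$ and module $\cA_r$. If $w=\tilde w=1^{\la_1}2^{\la_2}\cdots$, then $K(\w)=K_\la$.

The following stacking lemma is our main tool. The last step of its proof is modelled on the band quotient of \cite[Section 4]{O1}.

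\begin{lm}\label{stack}
Let $\w^1$ be a pair of shape $\alpha$, depth $d$ and width $s_1$, and let $\w^2$ be a pair of shape $\beta$ and width $s$. Assume $d\ge s+2\delta$. Then there is a pair $\w$ of width $s_1$, whose shape is the concatenation $(\alpha,\beta)$, such that $K(\w^1)\circ K(\w^2)$ is a quotient of $K(\w)$.
\end{lm}

\proof
Put $a=l(\alpha)$, and let $f(q)$ be the number of letters 1 among the first $q$ letters of $w^2$; then $0<f(q)+\delta<d$. Add $a$ to all letters of $w^2$ and $\tilde w^2$. Form $w$ by inserting the letters of $w^2$ into $w^1$ in their given order, the $q$th one between the positions $p_j$ and $p_j+1$, where $j=f(q)+\delta$. Let $I$ be the set of positions of $w$ filled from $w^1$. Form $\tilde w$ by writing $\tilde w^1$ on $\omega(I)$ and $\tilde w^2$ on the other positions.

The $q$th inserted letter is preceded in $w$ by $f(q)+\delta$ letters $a$. Its mirror position in $\tilde w$ is preceded by at least $d-f(q)-\delta\ge s-f(q)+\delta$ letters $a$, while at most $s-f(q)$ letters $a+1$ appear up to that position. So both words are admissible. All letters 1 come from $\w^1$, so $\w=(w,\tilde w)$ has width $s_1$.

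The {\em pattern} of a word is the set of positions of its letters $\le a$. Let $u|_I$ be the part of $u$ belonging to words of pattern $I$. We claim that $u\mapsto u|_I$ maps $H[w]$ onto $H[w^1]\otimes H[w^2]$, where $\cA_n$ is identified by multiplication with the tensor product of the algebras belonging to $I$ and to its complement.

The raising operators within either group of letters preserve patterns, and a word $y\preceq w$ of pattern $I$ has subwords $y^i\preceq w^i$. So the image lies in the tensor product. Conversely, merge admissible words $y^i\preceq w^i$ along $I$ to a word $y$; then $y\preceq w$. Each initial segment of $y$ has at least as many letters $a$, and at most as many letters $a+1$, as that of $w$. Hence $y$ is admissible. By Lemma~\ref{triang}, the coefficients of $u$ at these words $y$ can be prescribed, and they determine $u|_I$. This proves the claim. It holds likewise for $\tilde w$ and $\omega(I)$.

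Finally, let $\pi$ be the $S_n$-equivariant projection which keeps the terms $z\otimes y\otimes\tilde y$ in which $y$ and $\tilde y$ have the same pattern. Suppose that such a term, of pattern $J$, appears in $u\star\omega\tilde u$ with $u\in H[w]$ and $\tilde u\in H[\tilde w]$. Then for all $p$,
$$|J\cap[1,p]|\le|I\cap[1,p]|\quad\text{and}\quad|J\cap[p+1,n]|\le|I\cap[p+1,n]|\:.$$
As $|J|=|I|$, this forces $J=I$. Thus $\pi(u\star\omega\tilde u)=u|_I\star(\omega\tilde u)|_I$. For factors of pure parity, $\star$ respects the tensor decomposition along $I$ up to sign. By the claim, these projections therefore generate $K(\w^1)\otimes K(\w^2)$ under the stabiliser of $I$. Different patterns involve disjoint sets of words, so $\pi(K(\w))$ is the induced module.
\qed

Stacking single rows in the ordinary setting gives the dominance theorems of \cite{I,LS}. In the spin setting it gives the following sharpening of the criterion in \cite{Bes}.

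\begin{theorem}\label{hooks}
Let $\la\in D(n)$, $n\ge4$, have $l$ parts, with $\la_i-\la_{i+1}\ge3$ for $i<l$. Then for all $\mu\in P(n)$,
$$\gen{\Sigma_\la,[\mu]}\ \ge\ \gen{\eta_{\la_1}\circ\dots\circ\eta_{\la_l},[\mu]}\ \ge\ |[\mu](\la)|\:.$$
The middle term is positive whenever $\la\unlhd h(\mu)$.
\end{theorem}

\proof
The pair of shape $(r)$ has depth $r$, width $r+1$ and character $2\eta_r$. Stacking the rows of $\la$ from the bottom upwards and using Lemma~\ref{square} gives the first inequality. Replacing each $\eta_r$ by $\sum_j(-1)^j[r-j,1^j]$ turns the middle term into $[\mu](\la)$. This gives the second inequality, for arbitrary $\la$.

Up to the factor $2^l$, the middle term is the coefficient of $x^\la$ in $s_\mu(x|x)$, which is a nonnegative combination of Schur functions. As $[\mu](h(\mu))=\pm1$, the monomial $x^{h(\mu)}$ appears there. Hence so does $x^\la$ for every $\la\unlhd h(\mu)$.
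\qed

\begin{rem}
{\rm Some condition on the parts is needed: for $\la=(3,2,1)$, the character $\Sigma_\la$ has degree 32 and the product of hooks has degree 480. We do not know whether differences at least 2 suffice.}
\end{rem}

\section{Constituents in two-row squares}

We now take $l=2$ and $V=\C^2\otimes\C^2$. Let $\epsilon_{pq}$ denote $e_1\otimes e_2-e_2\otimes e_1$ in the positions $p,q$, and define vectors in $(\C^2)^{\otimes N}$ by
$$v_N=\epsilon_{12}\epsilon_{34}\cdots,\qquad\tilde v_N=\epsilon_{23}\epsilon_{45}\cdots.$$
For odd $N$ the remaining position ($N$, resp.\ 1) carries $e_1$. For even $N$ the last factor of $\tilde v_N$ is $\epsilon_{N1}$. Both vectors are killed by $E_{12}$. Let $W_N\subseteq V^{\otimes N}$ be the $S_N$-module generated by $v_N\otimes\tilde v_N$.

View a $2\times2$ matrix $Y$ as the linear form $e_i\otimes e_j\mapsto Y_{ji}$ on $V$, and let $\bar Y$ be its adjugate. Contracting indices shows that the value of $Y_1\otimes\dots\otimes Y_N$ on $v_N\otimes\tilde v_N$ is
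$$\pm(Y_1\bar Y_2Y_3\cdots Y_N)_{11}\quad(N\text{ odd}),\qquad\pm\tr(Y_1\bar Y_2\cdots\bar Y_N)\quad(N\text{ even}).$$

Let $\alpha,\beta$ have at most four rows, with $|\alpha|+|\beta|=N$, and let $A=(A_1,\ldots,A_4)$ and $B=(B_1,\ldots,B_4)$ be quadruples of matrices. Take the tensor product of $A_1\wedge\dots\wedge A_q$ over the column lengths $q$ of $\alpha$, followed by the corresponding product for $\beta$ and $B$. Evaluating this form turns each vector of $V^{\otimes N}$ into a polynomial in $A,B$. By Schur--Weyl duality, these polynomials form the $\mathfrak{gl}(V)\times\mathfrak{gl}(V)$-module
$$V_\alpha\otimes V_\beta=\Hom([\alpha]\times[\beta],V^{\otimes N})\:,$$
and the vectors of $W_N$ give its subspace $\Hom([\alpha]\times[\beta],W_N)$. Let $f_{\alpha\beta}$ be the polynomial given by $v_N\otimes\tilde v_N$.

We equip the matrices with the symmetric bilinear form satisfying $(Y,Y)=\det Y$. For odd $N$ and empty $\beta$, the first part of the next lemma is the path calculation of \cite[Section 5]{O1}. The full square $[m+1,m]^2$ had been decomposed in \cite{BWZ}.

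\begin{lm}\label{path}
If $N$ is odd, or if $|\alpha|$ and $|\beta|$ are both odd, then $f_{\alpha\beta}\ne0$. If $\alpha$ has two columns of length $q$, then $f_{\alpha\beta}$ is divisible by the Gram determinant $G_q$ of $A_1,\ldots,A_q$.
\end{lm}

\proof
We have $Y\bar Z+Z\bar Y=\bar YZ+\bar ZY=2(Y,Z)$. So for pairwise orthogonal $A_i$, a column of length $q$ contributes a nonzero multiple of $A_1\bar A_2\cdots$ or $\bar A_1A_2\cdots$ (with $q$ factors) to the matrix product. For orthonormal $A$ and $B$, the contributions $\Gamma_1$ of $\alpha$ and $\Gamma_2$ of $\beta$ are thus invertible.

Let $g\in\SL_2(\C)$. If $N$ is odd, multiplying all $A_i,B_i$ from the left by $g$ turns $\Gamma_1\Gamma_2$ into $g\Gamma_1\Gamma_2$. If $|\alpha|,|\beta|$ are odd, multiplying the $B_i$ from the right by $g$ turns it into $\Gamma_1g^{-1}\Gamma_2$. As $\SL_2(\C)$ spans all matrices, the entry, resp.\ the trace, is nonzero for some $g$.

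For orthogonal $A_i$, two adjacent columns of length $q$ contribute a constant multiple of $\det A_1\cdots\det A_q=G_q$ times the identity matrix. Gram--Schmidt orthogonalisation changes neither $A_1\wedge\dots\wedge A_q$ nor $G_q$. So the same holds for generic $A$, and hence for all $A$.
\qed

The {\em height} of a word in the letters $1,2$ is the largest excess of letters 1 over letters 2 in an initial segment. The words in $v_N$ have height at most 1. Those in $\omega\tilde v_N$ have height at most 1 for odd $N$, and at most 2 for even $N$.

Among the words of a given content and height at most $b$, the one that uses the letter 1 whenever it can is largest with respect to $\preceq$. Let $\w(b,\tilde b)$ be the pair of the largest words for the bounds $b$ and $\tilde b$; these words are admissible in all cases used below. In a word of height at most $b$, the first $p$ letters include at most $(p+b)/2$ letters 1, and the $j$th letter 2 has position at most $2j+b-1$. Hence, for words of length $N$,
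\begin{equation}\label{dw}
\w(b,\tilde b)\text{ has depth }\Big\lceil\frac{N+1-b-\tilde b}2\Big\rceil\text{ and width }\Big\lfloor\frac{N+1+b+\tilde b}2\Big\rfloor.
\end{equation}
We refer to the pairs in the next two propositions as {\em bands} of size $N$.

\begin{prop}\label{ordband}
In the ordinary setting, for $N\ge3$ there is a pair of shape $(\lfloor N/2\rfloor+1,\lceil N/2\rceil-1)$ and depth $\lceil N/2\rceil-1$ whose module contains every $[\nu]$ such that $\nu\in P(N)$ has at most four rows and a column of odd length. For odd $N$ it has width $(N+3)/2$.
\end{prop}

\proof
For odd $N$ take $\w(1,1)$. Its module contains $W_N$, and $f_{\nu\emptyset}\ne0$. For even $N$ take $\w(2,2)$, and let $q$ be an odd column length of $\nu$. The module contains $(v_q\otimes v_{N-q})\otimes(\tilde v_q\otimes\tilde v_{N-q})$. Evaluate the columns of $\nu$ on this vector, with the column of length $q$ placed first. By Lemma~\ref{path}, the result is a product of two nonzero polynomials in $A$.
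\qed

\begin{prop}\label{spinband}
In the spin setting, for $N\ge4$ there is a pair of shape $(\lceil N/2\rceil+1,\lfloor N/2\rfloor-1)$, depth $\lceil N/2\rceil-3$ and width $\lfloor N/2\rfloor+4$ whose module contains every $[\mu]$ with $\mu\in P(N)$ and $\mu_5\le4$.
\end{prop}

\proof
Take $\w=\w(3,4)$ for even $N$ and $\w=\w(3,3)$ for odd $N$; the depth and width follow from \eqref{dw}. The operator $\bar E_{12}$ commutes with $E_{12}$, has square zero, and raises heights by at most 2. So for all $z\in\cC_N$ we have $\bar E_{12}(z\otimes v_N)\in H[w]$ and $\bar E_{12}(1\otimes\omega\tilde v_N)\in H[\tilde w]$. It follows that $K(\w)$ contains $\Theta(\cC_N\otimes W_N)$, where $\Theta$ is the equivariant map
$$\Theta(z\otimes v\otimes\tilde v)=\sum_{p,q}c_pzc_q\otimes e_{12}^{(p)}v\otimes e_{12}^{(q)}\tilde v\:.$$
This map is the product of $\bar E_{12}$, acting on the first word, and its analogue for right multiplication, acting on the second word.

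First let $N$ be even. Then $v_N$ and $\tilde v_N$ are $\SL_2$-invariant. An invariant vector killed by $\bar E_{12}$ is also killed by $\bar E_{21}$, and $\bar E_{12}\bar E_{21}+\bar E_{21}\bar E_{12}=N$. So $\bar E_{12}$ is injective on invariants, and the same holds for its right-hand analogue. Hence $\Theta$ is injective on $\cC_N\otimes W_N$. In $4+4$ variables, $s_\mu(x|y)$ is nonzero and vanishes at $y=-x$, so it has terms of both parities in $y$. Thus $c^\mu_{\alpha\beta'}>0$ for some $\alpha,\beta$ of odd size with at most four rows. Now apply Lemma~\ref{path} and \eqref{ext}.

Next let $N=2m+1$. Stacking the rows $(m+2)$ and $(m-1)$ gives the pair whose two words are $1(12)^{m-1}11$. They have height 3, so the module of this pair lies in $K(\w)$. If $\mu$ has at most two principal hooks, then $(m+2,m-1)\unlhd h(\mu)$, and the proof of Theorem~\ref{hooks} shows that $[\mu]$ occurs in this module.

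So assume $\mu_3\ge3$. Put $\alpha=(\mu_1,\ldots,\mu_4)$, $\beta=(\mu_5,\mu_6,\ldots)'$ and $b=|\beta|$. Identifying $\cC_N$ with $\Lambda$, we view $\cC_N\otimes V^{\otimes N}$ as the $N$th tensor power of a superspace with even basis $x_{ij}=e_i\otimes e_j$ and odd basis $\xi_{ij}$. Then
$$M=\Hom_{S_N}([\mu],\cC_N\otimes V^{\otimes N})$$
is a $\mathfrak{gl}(4|4)$-module, graded by the degree in the $\xi_{ij}$. By \eqref{ext}, $M_{b-1}=0$ and $M_b=V_\alpha\otimes V_\beta$. Moreover, $f=f_{\alpha\beta}\ne0$ represents a homomorphism into $\Lambda^b\otimes W_N$. Its degrees in $x_{ij}$ and $\xi_{ij}$ are those in the corresponding entries of the matrices in $A$ and in $B$. It suffices to show $\Theta f\ne0$.

Write $\xi\partial_x$ for the element of $\mathfrak{gl}(4|4)$ sending $x$ to $\xi$, and put $a_1=\xi_{12}\partial_{x_{22}}$ and $a_2=\xi_{21}\partial_{x_{22}}$. The component of $\Theta f$ in $M_{b+2}$ is
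$$\pm(\xi_{11}\partial_{x_{21}}+a_1)(\xi_{11}\partial_{x_{12}}+a_2)f\:.$$
So it is enough to show $a_2a_1f_0\ne0$, where $f_0$ is the part of $f$ of lowest degree in $\xi_{11}$.

Two of the first three columns of $\alpha$ have the same length $q\in\{3,4\}$. By Lemma~\ref{path}, $G_q$ divides $f$, and hence also $f_0$. For $A_1=\diag(1,t)$, $A_2=\diag(1,-t)$ and orthonormal antidiagonal $A_3,A_4$ we have $G_q=-t^2$. Therefore $f_0$ has a nonzero component of some degree $k\ge2$ in $x_{22}$.

It remains to see that $a_2a_1$ is injective on the part of $M_b$ of degree $k$ in $x_{22}$. Its kernel there is stable under the $\mathfrak{gl}(2)$ acting on $\xi_{12},\xi_{21}$. If the kernel is nonzero, it contains a vector $F\ne0$ killed by $\xi_{12}\partial_{\xi_{21}}$, of degrees $k_1,k_2$ in $\xi_{12},\xi_{21}$, say. The operators $b_1=x_{22}\partial_{\xi_{12}}$ and $b_2=x_{22}\partial_{\xi_{21}}$ kill $F$, as $M_{b-1}=0$. The commutation relations then give $b_2a_1F=0$ and
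$$b_1b_2a_2a_1F=(k+k_2-1)\,b_1a_1F=(k+k_2-1)(k+k_1)F\ne0\:,$$
a contradiction.
\qed

\begin{rem}
{\rm For $l(\la)=2$, the module $K_\la$ lies in a tensor power of $\C^{4|4}$, so its constituents $[\mu]$ satisfy $\mu_5\le4$. Thus Proposition~\ref{spinband} determines all constituents of $\Sigma_\la$ when the two parts of $\la$ differ by 2 or 3.}
\end{rem}

\section{The spin variants of Saxl's conjecture}

We begin with the partition $\tau_k$.

\begin{theorem}\label{spinSaxl}
For $k\ge2$, the square $\gen{\tau_k}^2$ is full.
\end{theorem}

\proof
Let $n=k^2$. By \cite[Theorem 3.2]{Bmix} (see \cite[Section 5]{Bes}), $\gen n_{(\pm)}[k^k]$ is a multiple of $\gen{\tau_k}$. So $\gen{\tau_k}^2$ is a positive rational multiple of $\eta_n[k^k]^2$. The complement of $\rho_k$ in the square $(k^k)$ is $\rho_{k-1}$, rotated. Hence $[\rho_k]\times[\rho_{k-1}]$ occurs in the restriction of $[k^k]$. By \eqref{ext}, $2\eta_n[k^k]^2$ contains $[\rho_k]^2\circ(\sgn\cdot[\rho_{k-1}]^2)$. Both factors are full by Theorem~\ref{cyclic}, and so is their outer product.
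\qed

For arbitrary $n$ we will stack bands. To start the induction we need a few small cases, most of which follow from a degree estimate.

\begin{lm}\label{mass}
If $n\ge5$, $\la\in D(n)$ and $\Sigma_\la(1)>n!/5$, then $\Sigma_\la$ is full.
\end{lm}

\proof
Call a cycle type $\alpha$ {\em good} if $[\mu](\alpha)\ge-[\mu](1)/4$ for all $\mu\in P(|\alpha|)$. The interval $[-1/4,1]$ is closed under multiplication, so restriction to a Young subgroup shows that unions of good types are good. Every $\alpha\in O(n)$, $n\geq5$, is a union of types
$$(1),\quad(3,1^2),\quad(3^2),\quad(3^3),\quad(d),\quad(d,3)\qquad(d\ge5\text{ odd}).$$
The first three are good by the character tables of $S_5$ and $S_6$. On $(3^3)$ the Murnaghan--Nakayama rule bounds all values by 6 in modulus, and a nonlinear irreducible character of $S_9$ either has degree 8 and value $-1$, or has degree at least 27. On $(d)$ and $(d,3)$ all values are $0$ or $\pm1$, and the nonlinear degrees are at least 4. So all $\alpha\in O(n)$ are good.

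Now $\gen{\Sigma_\la,[\mu]}$ is an average of the values $[\mu](\alpha)$, $\alpha\in O(n)$, with nonnegative weights of sum $\gen{\Sigma_\la,[n]}=1$. The identity has weight $p=\Sigma_\la(1)/n!>1/5$. So the average is at least $[\mu](1)\,(p-(1-p)/4)>0$.
\qed

The lemma applies to the following partitions (the last row is rounded down):
\[
\begin{array}{|c||c|c|c|c|c|c|}
\hline
n&8&9&10&11&12&13\\
\hline
\la&(5,2,1)&(5,3,1)&(6,3,1)&(7,3,1)&(7,4,1)&(7,4,2)\\
g_\la&16&42&100&198&486&1300\\
\Sigma_\la(1)/n!&0.203&0.311&0.352&0.251&0.252&0.277\\
\hline
\end{array}
\]
For $n=7$, the character $\Sigma_{(4,2,1)}$ has the values $784,16,4,4,0$ on the types $(1^7)$, $(3,1^4)$, $(3^2,1)$, $(5,1^2)$, $(7)$ (see \cite{Atlas}). It therefore contains
$$[7],\ [6,1],\ [5,2],\ [5,1^2],\ [4,3],\ [4,2,1],\ [3^2,1],\ [4,1^3]$$
with multiplicities $1,2,2,3,2,5,3,4$, and likewise their transposes. So it is full.

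\begin{lm}\label{step}
In the spin setting, suppose that there is a full pair of size $n_0$ and width $s$, and let
$$2s+9\le N<17+8\sqrt{n_0+1}\:.$$
Then there is a full pair of size $n=n_0+N$ and width $4\sqrt n$ whose shape has two more parts.
\end{lm}

\proof
The band of size $N$ has depth at least $s+2$, so it can be stacked on the given pair. Let $\mu\in P(n)$. As $n<(4+\sqrt{n_0+1})^2$, Lemma~\ref{nodes} gives $o_4(\mu)\le n_0$. So $\mu$ contains some $\nu\in P(N)$ with $\nu_5\le4$, and $[\mu]$ occurs in $[\nu]\circ[\kappa]$ for some $\kappa\in P(n_0)$. By Proposition~\ref{spinband} and Lemma~\ref{stack}, the new pair is full. It has width $N/2+4$. The inequality $N/2+4\le4\sqrt n$ is equivalent to $(N-24)^2\le64(n_0+8)$, which holds in the given range.
\qed

\begin{theorem}\label{spinfull}
For every $n\ge7$, each of the sets $D^+(n)$ and $D^-(n)$ contains a partition $\la$ such that $\Sigma_\la$ is full.
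\end{theorem}

\proof
We show by induction that there are full pairs of size $n$ and width $4\sqrt n$ with either parity of the number of parts. This suffices by Lemma~\ref{square}.

For $4\le n\le24$, every $\mu\in P(n)$ has $\mu_5\le4$. So the band of size $n$ is a full pair with two parts, and $n/2+4\le4\sqrt n$. For $7\le n\le13$, the partitions listed above give full pairs with three parts and width $n+1\le4\sqrt n$. The pairs of shapes $(1)$ and $(2)$ are full as well. Applying Lemma~\ref{step} with $s=n_0+1$, we obtain the following ranges.
\[
\begin{array}{|c||c|c|c|c|}
\hline
n_0&1&2&4&7\\
\hline
\text{number of parts}&\text{odd}&\text{odd}&\text{even}&\text{either}\\
n&14,\ldots,29&17,\ldots,32&23,\ldots,38&32,\ldots,46\\
\hline
\end{array}
\]
This settles all $n\le46$. For $n\ge47$ put $n_0=\lfloor(\sqrt n-4)^2\rfloor$, so that $7\le n_0<n$. Then $N=n-n_0$ satisfies $16+8\sqrt{n_0}\le N<17+8\sqrt{n_0+1}$. By induction, Lemma~\ref{step} applies with $s\le4\sqrt{n_0}$, for either parity.
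\qed

\begin{cor}\label{spinconj}
\begin{enumerate}
\item[(1)] For $n\ge4$, $n\ne5$, there is $\la\in D^+(n)$ such that $\gen\la^2$ contains all irreducible characters of $S_n$.
\item[(2)] For $n\ge5$, there is an irreducible spin character of $\tilde A_n$ whose square contains all irreducible characters of $A_n$.
\end{enumerate}
\end{cor}

\proof
For $\la\in D^+(n)$ we have $\Sigma_\la=\gen\la^2$. For $\la\in D^-(n)$, the restriction of $\Sigma_\la$ to $A_n$ is twice the square of the irreducible character $\gen\la_+\!\downarrow_{\tilde A_n}$. So Theorem~\ref{spinfull} gives both claims for $n\ge7$. The bands $(3,1)\in D^+(4)$, $(4,2)\in D^+(6)$ and $(4,1)\in D^-(5)$ cover all other cases but $\tilde A_6$.

For $\tilde A_6$, take a spin character of degree 10. Its square has the values $100,1,1,2$ on the types $(1^6),(3,1^3),(3^2),(4,2)$ and vanishes elsewhere \cite{Atlas}. It thus contains the characters of degrees $1,5,5,8,8,9,10$ with multiplicities $1,1,1,2,2,3,3$.
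\qed

\section{The alternating groups}

We return to the ordinary setting, and first translate Theorem~\ref{cyclic}.

\begin{lm}\label{stair}
For $k\ge1$ there is a full pair of shape $\rho_k$ and width $k+1$.
\end{lm}

\proof
Order the nodes of $\rho_k$ row by row, from the top. Reading forwards, give a node the letter $i$ if it is the $i$th node met in its row; this defines $w$. Reading backwards and using columns in place of rows defines $\tilde w$. Both words are admissible, $v_R\in H[w]$, and $\omega v_C\in H[\tilde w]$. So the pair is full by Theorem~\ref{cyclic}. On reaching a node in row $i$, we have met $i$ rows going forwards and at most $k+1-i$ columns going backwards. This gives the width.
\qed

We need one observation on diagrams:
\begin{itemize}
\item[$(*)$] If $N\ge3$ and $r_4(\mu)>N$, then $\mu$ contains some $\nu\in P(N)$ with at most four rows and a column of odd length.
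\end{itemize}
Indeed, take a subdiagram of size $N+1$ within the first four rows. If it has a column of even length, shorten the last such column. Otherwise it has at least two columns, all of odd length, and any removable node may be deleted.

\begin{theorem}\label{alt}
For every $n\ge5$ there is $\la\in P(n)$ with $\la\ne\la'$ such that, for each $\mu\in P(n)$, the square $[\la]^2$ contains $[\mu]$ or $[\mu']$. Consequently, $[\la]\!\downarrow_{A_n}$ is an irreducible character whose square contains all irreducible characters of $A_n$.
\end{theorem}

\proof
The second assertion follows from the first, since $[\mu]$ and $[\mu']$ have the same restriction to $A_n$. For $n=5,6$, one of $\mu,\mu'$ always has at most four rows and a column of odd length. So Proposition~\ref{ordband} gives the claim with $\la=(3,2)$, resp.\ $(4,2)$. For $n\ge7$ write $n=|\rho_k|+t$ with $k\ge3$ and $1\le t\le k+1$.

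\smallskip
First assume $k\le24$. Put $N=2k-1+t$, so that $2k\le N\le3k$ and $n=N+|\rho_{k-2}|$. The band of size $N$ has depth at least $k-1$, so it can be stacked on the pair of shape $\rho_{k-2}$ from Lemma~\ref{stair}. The resulting shape $\la$ has $k$ parts and $\la_1>k$, whence $\la\ne\la'$. By Lemma~\ref{stack}, $[\la]^2$ contains $[\mu]$ as soon as $\mu$ contains a diagram $\nu$ as in $(*)$. We may assume $r_4(\mu)\ge r_4(\mu')$.

If $\mu_5\ge5$, then $r_4(\mu)\ge4\sqrt n$ by Lemma~\ref{nodes}. For $3\leq k\le24$ we have
$$N^2-16N\le\max(0,9k^2-48k)<8(k-1)(k-2)=16(n-N)\:.$$
Hence $4\sqrt n>N$, and $(*)$ applies. It also applies if $\mu$ or $\mu'$ has at most four rows, as then $r_4(\mu)=n>N$.

In the remaining case, $\mu_5\le4$ and $\mu_1,\mu_1'\ge5$. Then $2r_4(\mu)\ge n+c$, where $c\ge7$ is the number of nodes of $\mu$ in the top left $4\times4$ square. Moreover,
$$2N-n\le3k-|\rho_{k-2}|\le9\:,$$
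and $2N-n=9$ only if $N=3k$ and $k\in\{4,5\}$. If $c\ge10$, then $r_4(\mu)>N$, and we are done. If $c\le9$, then $\mu_2\le3$, so $\mu$ has a column of length~1. It then suffices to have $r_4(\mu)\ge N$, and this holds unless $c=7$ and $2N-n=9$.

This leaves the hooks $\mu$ with $\mu_1\geq(n+1)/2$, for $n=15$, $\la=\rho_4+(3,2)$ and for $n=21$, $\la=\rho_5+(3,3)$. Such a hook is $\kappa+(t)$ for a hook $\kappa$. Now $[\kappa]$ occurs in $[\rho_k]^2$, and $[t]$ occurs in the square of every irreducible character of $S_t$. Positivity of Kronecker coefficients is preserved when triples of partitions are added \cite{CHM}, so $[\mu]$ occurs in $[\la]^2$.

\smallskip
Now assume $k\ge25$. Put
$$N_2=2k-5+2\lfloor t/4\rfloor,\qquad N_1=2k-1+t-2\lfloor t/4\rfloor\:.$$
Then $n=N_1+N_2+|\rho_{k-4}|$, the number $N_2$ is odd, $N_1\ge N_2+4$, and $2k\le N_1\le5k/2+1$. The band of size $N_2$ has depth at least $k-3$ and width $(N_2+3)/2$, and the band of size $N_1$ has depth at least $(N_2+3)/2$. So we can stack first the former and then the latter on the pair of shape $\rho_{k-4}$. Again the resulting shape $\la$ has $k$ parts and $\la_1>k$.

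Let $c=\lfloor N_1/4\rfloor+1$. Since $n>k^2/2>256$, Lemma~\ref{nodes} allows us to assume, after transposing $\mu$ if necessary, that
$$r_8(\mu)\ge8\sqrt n>4\sqrt2\,k>5k+10\ge8c\:.$$
So $\mu$ contains some $\pi\in P(8c)$ with at most eight rows, and $\pi\unrhd(c^8)$. By Young's rule, $[\pi]$ occurs in the outer product of eight copies of $[c]$. Hence it occurs in $[\pi^1]\circ[\pi^2]$ for some $\pi^1,\pi^2\in P(4c)$ with at most four rows each.

As $4c>N_1>N_2$, observation $(*)$ provides $\nu^i\subseteq\pi^i$ such that $[\nu^i]$ occurs in the band of size $N_i$. By the branching rule, $[\mu]$ occurs in $[\nu^1]\circ[\nu^2]\circ[\kappa]$ for some partition $\kappa$ of $|\rho_{k-4}|$. By Lemmas~\ref{stair} and~\ref{stack}, it therefore occurs in $[\la]^2$.
\qed

\begin{rem}
{\rm The partitions $\la$ used here are not symmetric. We do not decide Slonim's conjecture \cite[Conjecture 9.1]{Sl} on the products of the two constituents of $[\rho_k]\!\downarrow_{A_n}$.}
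\end{rem}

\end{document}
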